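\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\H{{\mathrm H}}
\def\PP{{\mathcal P}}
\def\Hdg{\mathrm{Hdg}}
\def\U{\mathrm{U}}
\def\SU{\mathrm{SU}}
\def\Aut{\mathrm{Aut}}
\def\ord{\mathrm{ord}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\sL{\mathfrak{sl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Hodge groups in large families of superelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

All varieties in this paper are complex. We fix integers $n>m\ge 3$ and a primitive $m$th root of unity $\zeta$, and put $E=\Q(\zeta)$. The symbol $P_a$ denotes the $a$-dimensional space of polynomials of degree less than $a$, and $\PP$ denotes the $n$-dimensional variety of monic polynomials of degree $n$ with distinct roots. A point of a variety is \emph{very general} if it avoids a suitable countable union of proper closed subvarieties.

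For $f\in\PP$ let $C_f$ be the smooth projective curve $y^m=f(x)$, with its automorphism $\delta:(x,y)\mapsto(x,\zeta y)$. The \emph{new part} $J^{(f,m)}$ of its jacobian is the identity component of the kernel of $\Phi_m(\delta)$, where $\Phi_m$ is the cyclotomic polynomial. The space $V=\H^1(J^{(f,m)},\Q)$ is an $E$-vector space of dimension
$$d=n-1\ \text{ if } m\nmid n,\qquad d=n-2\ \text{ if } m\mid n.$$
The polarization makes it a Hermitian space, and the Hodge group $\Hdg=\Hdg(J^{(f,m)})$ lies in the unitary group $\U(V)$, regarded as a group over $\Q$. We call $f$ \emph{exceptional} if $\Hdg$ does not contain $\SU(V)$.

Xue and Zarhin \cite{XZ} proved that $\Hdg=\U(V)$ when $m$ is a power of a prime not dividing $n$, the Galois group of $f$ is symmetric or alternating, and certain numerical conditions hold; see also \cite{XZc,Xue,Garnek}. For arbitrary $m$, the monodromy of the whole family over $\PP$ is known \cite{Rohde,Moonen}, and this takes care of the very general $f$. These results do not say how large the set of exceptional polynomials is, or what its members look like.

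We determine the generic Hodge group, up to its center, of \emph{every} family that has more than about half of the moduli. The exponent $m$ is arbitrary and there is no hypothesis on Galois groups. We also find the largest families of exceptional polynomials. They turn out to obey an ADE classification.

To state the results, let $e$ be the multiplicative order of $-\zeta$. Thus $e=2m$ for odd $m$, $e=m$ for $4\mid m$, and $e=m/2$ otherwise. Put
$$\tau=\frac12-\frac1e,\qquad \kappa=\lceil n\tau\rceil-1 .$$
Then $m\tau$ is the largest integer below $m/2$ that is prime to $m$. Let $B$ be an abelian variety with complex multiplication by $\Z[\zeta]$ such that the eigenvalues of $\zeta$ on holomorphic $1$-forms are the $\zeta^{-j}$ with $m/2<j<m$ and $(j,m)=1$.

\begin{thm}\label{main}
Let $Z\subset\PP$ be an irreducible closed subvariety of codimension $c$, where $2c<d-2$, and let $f\in Z$ be very general. Then $V$ is an orthogonal sum $R\oplus W$ of $E$-stable Hodge substructures with the following properties, where $r=\dim_E R$.
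\begin{itemize}
\item[(i)] The derived group of $\Hdg$ and the connected monodromy group of $Z$ are both equal to $\SU(W)$.
\item[(ii)] $R\cong \H^1(B^r,\Q)$. If $r>0$ then $c\ge\kappa+r-1$.
\item[(iii)] If $r>0$ and $m\ne10$, then there is a fixed curve $D$, with an automorphism of order $m$ and a nonzero new part, onto which $C_f$ maps equivariantly for all $f$ in a dense open subset of $Z$.
\end{itemize}
\end{thm}

Let us call an irreducible closed subvariety of $\PP$ exceptional if its very general point is. Let $\varphi$ be Euler's function.

\begin{thm}\label{ade}
{\rm (i)} Every exceptional subvariety has codimension at least $\kappa$. If $n$ is even, then the polynomials $h^2+g^e$ with $\deg h\le n/2$ and $\deg g\le n/e$ give one of codimension exactly $\kappa$.

{\rm (ii)} Let $\varphi(m)>2$ and $n>3m$. Then only finitely many exceptional subvarieties have codimension $\kappa$. The very general point of each has one of the following forms, with nonzero $g,h,k\in\C[x]$:
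\begin{itemize}
\item[$(AD)$] $f=kh^2+k^{e/2}g^e$, where $k=1$ if $e$ is odd;
\item[$(E_6)$] $m=12$ and $f=h^3+g^4$;
\item[$(E_7)$] $m=9$ and $f=h^3+hg^3$;
\item[$(E_8)$] $m=15$ and $f=h^3+g^5$.
\end{itemize}
Each of the last three cases occurs when $m\mid n$.
\end{thm}

Setting $k=1$ or $g=1$ in $(AD)$ gives the normal forms of the singularities $A_{e-1}$ and $D_{e/2+1}$. In all cases $e$ is the Coxeter number.

\begin{rem}
For even $n>2m$ the hypothesis $2c<d-2$ cannot be weakened. Take the polynomials whose roots are permuted without fixed points by an involution of $\P^1$, which we require to fix $\infty$ if $m\nmid n$. They form a family of codimension $\lceil(d-2)/2\rceil$. The quotient curve contributes to $V$ a summand of $E$-dimension at most $d/2$ that is not of CM type, and Theorem \ref{main} allows no such summand.
\end{rem}

\begin{rem}\label{trdeg}
Suppose that the coefficients of $f\in\PP$ generate a field of transcendence degree $t>n/2+2$. Then parts (i) and (ii) of Theorem \ref{main} hold for $f$ itself, with $c=n-t$. Indeed, let $Z$ be the $\bar\Q$-Zariski closure of $f$. Then $f$ is $\Aut(\C/\bar\Q)$-conjugate to a very general point of $Z$, so it is Hodge generic in $Z$ by Deligne's theorem on absolute Hodge cycles \cite{DeligneH}. In particular, $f$ is not exceptional once $t>n/2+n/e+1$ as well.

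Our method says nothing about an individual polynomial with algebraic coefficients. There the Galois criterion of \cite{XZ} is not superseded.
\end{rem}

Two recent preprints prove the Hodge conjecture for abelian varieties of CM type \cite{OA1}, and for products of these with the jacobian of a very general abelian cover \cite{OA2}; the latter circle of questions goes back to Schoen \cite{Schoen}. Together with Theorem \ref{main} they give the following statement. Nothing else in the paper depends on them.

\begin{cor}\label{hodge}
Let $f$ be as in Theorem \ref{main} or Remark \ref{trdeg}. Then the Hodge conjecture holds for all powers of $J^{(f,m)}$.
\end{cor}

Theorem \ref{ade} is an analogue of the theorem of Green and Voisin on the largest component of the Noether--Lefschetz locus \cite{Green,Voisin}. We borrow from that subject the idea of bounding a codimension by the dimension of a product of spaces of polynomials. For jacobians with extra endomorphisms this idea appears in \cite{CGT}, and for $m=4,6$ there are related results on isotrivial elliptic surfaces in \cite{Kloosterman}. Chen, Lu and Zuo \cite{CLZ} used flat $1$-forms to fiber families of superelliptic curves over a fixed curve. The role of identities such as $f=h^2+g^3$ in cyclic covers of the plane was studied in \cite{CL}.

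The plan is as follows. Section \ref{families} states a general criterion for large monodromy, Theorem \ref{criterion}, and derives from it parts (i) and (ii) of Theorem \ref{main}. Section \ref{fractions} solves an equation in fractions that is needed for Theorem \ref{ade}. Section \ref{lie} treats linear Lie algebras that contain many Hankel matrices, and Section \ref{proofcriterion} proves Theorem \ref{criterion}. The remaining assertions are proved in Section \ref{fixed}.

\section{Families of abelian varieties}\label{families}

Let $S$ be a smooth connected variety and $\mathcal A\to S$ a polarized abelian scheme. Suppose that a CM field $E$ acts on $\mathcal A$ up to isogeny, and that the Rosati involution induces complex conjugation on $E$. Choose a very general $s\in S$ and put $V=\H^1(\mathcal A_s,\Q)$ and $d=\dim_EV$. Write $V_\C=\bigoplus V_\sigma$, the sum over the embeddings $\sigma:E\to\C$, and put $n_\sigma=\dim V_\sigma^{1,0}$. The polarization identifies $V_\sigma^{0,1}$ with the dual of $V_{\bar\sigma}^{1,0}$, so $n_\sigma+n_{\bar\sigma}=d$.

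A tangent vector $\xi$ at $s$ defines the Kodaira--Spencer operator $\nabla_\xi:V^{1,0}\to V^{0,1}$, which we extend by zero on $V^{0,1}$. Its restriction to $V_\sigma$ is a bilinear form on $V_\sigma^{1,0}\times V_{\bar\sigma}^{1,0}$.

Let $M$ be the identity component of the Zariski closure of the monodromy group, and let $\m$ be its complexified Lie algebra. Let $\gamma$ be the projector of $V_\C$ onto $V^{1,0}$ along $V^{0,1}$. We need two standard facts.
\begin{itemize}
\item[(M1)] $M$ is a normal subgroup of the derived group of the Hodge group of $\mathcal A_s$ \cite[Theorem 1]{Andre}. So $\m$ is semisimple and is normalized by $\gamma$.
\item[(M2)] Every $\nabla_\xi$ lies in $\m$. Indeed, by the theorem of the fixed part the Hodge components of an $M$-invariant tensor are flat, so $\nabla_\xi$ annihilates them; and $M$ is the stabilizer of its invariant tensors.
\end{itemize}

\begin{thm}\label{criterion}
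Assume that the $n_\sigma$ are positive and pairwise distinct, and let $c$ be an integer with $2c<d-2$. Assume that there are identifications $V_\sigma^{1,0}=P_{n_\sigma}$ and a subspace $N\subset P_{d-1}$ of dimension at most $c$ with the following property. For every $\sigma$ and every linear form $\lambda$ on $P_{d-1}$ that vanishes on $N$, the bilinear form $(u,v)\mapsto\lambda(uv)$ is the restriction of some $\nabla_\xi$ to $V_\sigma$.

Then $V$ is an orthogonal sum $R\oplus W$ of $E$-stable Hodge substructures, and both $M$ and the derived Hodge group are equal to $\SU(W)$. If $r=\dim_ER>0$, then for every $\sigma$ with $n_\sigma>n_{\bar\sigma}$ we have
\begin{equation}\label{RN}
R_\sigma\subset P_{n_\sigma},\qquad R_\sigma\cdot P_{n_{\bar\sigma}}\subset N,\qquad c\ge n_{\bar\sigma}+r-1 .
\end{equation}
\end{thm}

The proof is given in Section \ref{proofcriterion}.

\begin{proof}[Proof of Theorem \ref{main}, parts {\rm (i)} and {\rm (ii)}]
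For $0<i<m$, the holomorphic forms on $C_f$ on which $\delta$ acts by $\zeta^{-i}$ are
\begin{equation}\label{forms}
\frac{u(x)\,dx}{y^i},\qquad u\in P_{n_i},\qquad n_i=\lceil ni/m\rceil-1 .
\end{equation}
Since $n>m$, we have $0<n_1<n_2<\dots<n_{m-1}$. The eigenspaces $V_i$ of $V_\C$ are those with $(i,m)=1$. The largest $n_i$ with $(i,m)=1$ and $i<m/2$ is $n_{m\tau}=\kappa$.

A tangent vector to $\PP$ at $f$ is a polynomial $\dot f\in P_n$. The Gauss--Manin derivative of the form \eqref{forms} along $\dot f$ is the class of
$$\eta=-\frac im\,\frac{u\dot f\,dx}{f\,y^i},$$
which has poles only over the roots of $f$. Over a root $\alpha$, the function $y$ is a local parameter and $dx=my^{m-1}dy/f'(x)$. So $\eta$ has a local primitive with leading term $u(\alpha)\dot f(\alpha)f'(\alpha)^{-1}y^{-i}$. By the residue formula, the cup product of $\eta$ with $v\,dx/y^{m-i}$ is a fixed nonzero multiple of $\lambda_{\dot f}(uv)$, where
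$$\lambda_{\dot f}(w)=\sum_{f(\alpha)=0}\frac{w(\alpha)\dot f(\alpha)}{f'(\alpha)^2}\qquad (w\in P_{d-1}).$$
The values $\dot f(\alpha)$ are arbitrary, and no nonzero $w\in P_{d-1}$ vanishes at all $n$ roots. Hence $\dot f\mapsto\lambda_{\dot f}$ maps $P_n$ onto the dual of $P_{d-1}$.

Let $S$ be the smooth locus of $Z$, and let $N\subset P_{d-1}$ be the common kernel of the $\lambda_{\dot f}$ with $\dot f$ tangent to $Z$. Then $\dim N\le c$, and Theorem \ref{criterion} gives (i). By \eqref{RN}, the space $R_j$ has type $(1,0)$ for $j>m/2$, and so $R\cong\H^1(B^r,\Q)$. The inequality in (ii) is \eqref{RN} for $j=m-m\tau$.
\end{proof}

\section{Sums of fractions}\label{fractions}

In this section $e\ge5$ and $e\neq6$; this is the case whenever $\varphi(m)>2$. Then $3/10\le\tau<1/2$ and $\tau\ne1/3$. A number is \emph{admissible} if it equals $1/\rho$ for an integer $\rho\ge2$ (first kind) or $\tau/\rho$ for an integer $\rho\ge1$ (second kind).

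\begin{prop}\label{triples}
Let $\theta_1,\dots,\theta_t$ be admissible numbers, at least one of them of the second kind, such that $\sum(1-\theta_i)=2$. Then $t=3$, and up to order the triple is one of the following:
\begin{itemize}
\item[(a)] $(\tau,\ 1/2,\ 1/e)$;
\item[(b)] $(\tau,\ \tau,\ 2/e)$, with $e$ even;
\item[(c)] $(5/12,\,1/3,\,1/4)$ with $e=12$, or $(4/9,\,1/3,\,2/9)$ with $e=18$, or $(7/15,\,1/3,\,1/5)$ with $e=30$.
\end{itemize}
\end{prop}

\begin{proof}
None of $1/2,1/3,1/4,1/6$ is of the second kind. All $\theta_i$ lie in $(0,1/2]$ and they are not all equal to $1/2$. Hence $t=3$ and $\theta_1+\theta_2+\theta_3=1$.

Order the numbers so that $\theta_1\ge\theta_2\ge\theta_3$. Then $\theta_2\ge1/4$, with equality only for $(1/2,1/4,1/4)$, which is excluded. The admissible numbers above $1/4$ are $1/2$, $1/3$ and $\tau$. If neither $\theta_1$ nor $\theta_2$ equals $\tau$, we get $(1/2,1/3,1/6)$ or $(1/3,1/3,1/3)$, which are excluded too. So up to order the triple is
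$$(\tau,1/2,1/e),\qquad(\tau,\tau,2/e)\qquad\text{or}\qquad(\tau,1/3,1/6+1/e).$$
The number $2/e$ is admissible only with $\rho=e/2$ or $\rho=(e-2)/4$, and then $e$ is even. The admissible numbers above $1/6$ are $1/2$, $1/3$, $\tau$, $1/4$, $\tau/2$, $1/5$. Equating them in turn to $1/6+1/e$ gives $e=3,6,6,12,18,30$.
\end{proof}

\begin{rem}
Multiplied by $\pi$, the triples in (c) are the angles of the three sporadic acute lattice triangles that appear in \cite{KS}.
\end{rem}

\section{Linear Lie algebras and Hankel matrices}\label{lie}

Let $a,b$ be distinct positive integers and put $d=a+b$ and $U=P_a\oplus P_b^*$. Let $\gamma$ be the projector of $U$ onto $P_a$ along $P_b^*$. A $\gamma$-stable subspace is \emph{mixed} if it meets both summands nontrivially.

Let $N\subset P_{d-1}$ be a subspace of dimension at most $c$, where $2c<d-2$. For a linear form $\lambda$ on $P_{d-1}$, let $t_\lambda$ be the operator on $U$ that kills $P_b^*$ and sends $u\in P_a$ to the functional $v\mapsto\lambda(uv)$. Let $T$ be the space of the $t_\lambda$ with $\lambda|_N=0$. The products $uv$ span $P_{d-1}$, so $\lambda\mapsto t_\lambda$ is injective and
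\begin{equation}\label{dimT}
\dim T\ge d-1-c>d/2 .
\end{equation}

\begin{thm}\label{hankel}
Let $\g\subset\sL(U)$ be a semisimple Lie subalgebra that contains $T$ and is normalized by $\gamma$. Then $U=R\oplus W$, where $R$ and $W$ are stable under $\g$ and $\gamma$, and the image of $\g$ on $W$ is $\sL(W)$. Moreover, $r=\dim R<|a-b|/2$ and $R$ lies in the larger of the spaces $P_a$, $P_b^*$. If $r>0$ and $a>b$, then $R\cdot P_b\subset N$ and $c\ge b+r-1$.
\end{thm}

The proof rests on the next lemma.

\begin{lem}\label{split}
Let $U=U'\oplus U''$, where both summands are nonzero and stable under $\gamma$ and $T$. Then one summand, say $U'$, lies in the larger of the spaces $P_a$, $P_b^*$, and
$$c\ge\min(a,b)+\dim U'-1.$$
If $a>b$, then $U'\cdot P_b\subset N$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{split}]
For nonzero finite-dimensional spaces of polynomials $A$ and $Q$, the span $AQ$ of the products satisfies
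\begin{equation}\label{hopf}
\dim AQ\ge\dim A+\dim Q-1 .
\end{equation}
This is a case of Hopf's lemma. To see it, note that the dimension of a space of polynomials is the number of degrees occurring in it, and that degrees add.

Put $A'=U'\cap P_a$ and $A''=U''\cap P_a$. Let $Q',Q''\subset P_b$ be the annihilators of $U''\cap P_b^*$ and of $U'\cap P_b^*$ respectively. Denote the dimensions of these four spaces by $a',a'',b',b''$. Then $\dim U'=a'+b'$ and $\dim U''=a''+b''$. Stability under $T$ says that
$$A'Q''\subset N,\qquad A''Q'\subset N.$$
If all four dimensions were positive, \eqref{hopf} would give
$$2c\ge(a'+b''-1)+(a''+b'-1)=d-2,$$
contrary to assumption. So we may suppose that $b'=0$ or $a'=0$.

If $b'=0$, then $U'=A'$ and $Q''=P_b$. Hence $U'\cdot P_b\subset N$ and $c\ge a'+b-1\ge b$. As $c<d/2$, this forces $a>b$. If $a'=0$, then $A''=P_a$, and in the same way $c\ge b'+a-1$ and $b>a$.
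\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel}]
The derivations of $\g$ are inner. So $\gamma=\gamma_0+z$, where $\gamma_0\in\g$ is semisimple and $z$ commutes with $\g$. Then $z$ commutes with $\gamma$ and is semisimple as well. Therefore $U$ is a direct sum of irreducible $\g$-modules on each of which $z$ is a scalar, and these modules are $\gamma$-stable. Since $T\ne0$, one of them is mixed. Call it $W$, and let $R$ be the sum of the others.

If $R\ne0$, then Lemma \ref{split} applies with $U'=R$. It gives
$$r\le c+1-\min(a,b)<d/2-\min(a,b)=|a-b|/2,$$
together with the other assertions about $R$. Whether or not $R=0$, the two eigenvalues of $\gamma$ on $W$ have different multiplicities. Also $T$ acts as zero on $R$, and hence faithfully on $W$.

Let $\g_W$ be the image of $\g$ in $\sL(W)$. We claim that it is simple. Otherwise $\g_W=\g_1\oplus\g_2$ and $W=W_1\otimes W_2$ with $\dim W_i\ge2$, and $\gamma$ acts on $W$ as $\gamma_1\otimes1+1\otimes\gamma_2$. Since $\gamma$ has only two eigenvalues, one of the $\gamma_i$, say $\gamma_2$, is a scalar. Every $t\in T$ satisfies $[\gamma,t]=-t$, so it acts on $W$ through $\g_1$. Split $W_2$ as a sum $W_2'\oplus W_2''$ of nonzero subspaces. Then
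$$U=(W_1\otimes W_2')\oplus\bigl((W_1\otimes W_2'')\oplus R\bigr)$$
is a decomposition into mixed subspaces that are stable under $\gamma$ and $T$. This contradicts Lemma \ref{split}.

We now use the classification of irreducible simple linear Lie algebras that contain a semisimple operator with exactly two eigenvalues \cite{Serre}, \cite[\S1.3]{DeligneS}. There are three possibilities:
\begin{itemize}
\item[(1)] $\g_W=\sL(W)$;
\item[(2)] $\g_W$ is of type $B$, $C$ or $D$, and the two multiplicities are equal;
\item[(3)] $\g_W=\sL_{q+1}$ and $W$ is the $l$th exterior power of the standard module, $2\le l\le q-1$, and the operator has multiplicities $1$ and $q$ on the standard module.
\end{itemize}
Case (2) has been excluded. In case (3) the $(-1)$-eigenspace of $\mathrm{ad}\,\gamma$ on $\g_W$ has dimension $q$ and contains $T$. So $d<2q$ by \eqref{dimT}. But $q\ge3$, and $d\ge\dim W\ge\binom{q+1}2\ge2q$. Hence we are in case (1).
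\end{proof}

\section{Monodromy groups and Hodge groups}\label{proofcriterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
By (M1) and (M2), Theorem \ref{hankel} applies to $U=V_\sigma$ and to the image of $\m$ in $\sL(V_\sigma)$, with $a=n_\sigma$ and $b=n_{\bar\sigma}$. We obtain $V_\sigma=R_\sigma\oplus W_\sigma$.

Here $W_\sigma$ is the only irreducible $\m$-submodule of dimension greater than $d/2$, and $R_\sigma$ is the sum of all the other irreducible submodules. This description is preserved by $\Aut(\C)$, which permutes the $V_\sigma$ transitively. So $\bigoplus R_\sigma$ and $\bigoplus W_\sigma$ are the complexifications of $E$-subspaces $R$ and $W$ of $V$. They are $\gamma$-stable, hence Hodge substructures. They are orthogonal because $R_\sigma$ and the dual of $W_{\bar\sigma}$ have no common constituent. The assertions \eqref{RN} are part of Theorem \ref{hankel}.

Each $R_\sigma$ has a single Hodge type, so the Hermitian form is definite on it. A subgroup of finite index in the monodromy group preserves $R$, this form and a lattice, and therefore acts on $R$ through a finite group. Thus $M$ acts trivially on $R$. Being semisimple, it lies in $\SU(W)$, that is,
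$$\m\subset\bigoplus_{n_\sigma<n_{\bar\sigma}}\sL(W_\sigma).$$

The algebra $\m$ maps onto each summand. Suppose that it does not map onto $\sL(W_\sigma)\oplus\sL(W_{\sigma'})$ for two different indices in this sum. By Goursat's lemma its image is the graph of an isomorphism. The graph is stable under $\mathrm{ad}\,\gamma$, so the isomorphism preserves the $(-1)$-eigenspaces, and
$$n_\sigma(d-r-n_\sigma)=n_{\sigma'}(d-r-n_{\sigma'}).$$
The bound on $r$ in Theorem \ref{hankel} shows that $n_\sigma$ and $n_{\sigma'}$ are less than $(d-r)/2$. Hence $n_\sigma=n_{\sigma'}$, a contradiction. A subalgebra of a sum of simple Lie algebras that maps onto every summand and every pair of summands is the whole sum \cite[pp.~790--791]{Ribet}. So $M=\SU(W)$.

The Hodge group acts on $R$ by scalars from $E$ and on $W$ through $\U(W)$. Its derived group therefore lies in $\SU(W)$, and it contains $M$ by (M1).
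\end{proof}

\section{Maps to a fixed curve}\label{fixed}

We return to superelliptic curves. We regard a nonzero $u\in P_a$ as a binary form of degree $a-1$. It then has $a-1$ zeros on $\P^1$, of which $a-1-\deg u$ are at $\infty$.

A nonzero form $\omega=u\,dx/y^i$ as in \eqref{forms} may be viewed as a multivalued form on $\P^1$. Its \emph{exponent} at a point $p$ is the number $\Theta_p$ such that $\omega=t^{\Theta_p}(\text{unit})\,dt/t$ for a local coordinate $t$ at $p$. We have
\begin{equation}\label{exponent}
\Theta_p=\ord_pu+\epsilon_p,\qquad 0<\epsilon_p\le1 .
\end{equation}
Here $\epsilon_p=1-i/m$ at the roots of $f$, $\epsilon_p=1$ at the other finite points, and $\epsilon_\infty=ni/m-n_i$.

Let $Z$ be as in Theorem \ref{main}, with $r>0$. There is a smooth connected variety $S$, \'etale over a dense open subset of $Z$, over which $R$ is constant and the curves $C_f$ form a smooth family $\mathcal C\to S$ with a section fixed by $\delta$. By \cite[4.4.3]{DeligneII}, the inclusion $R\subset V$ comes from an equivariant morphism
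$$\Psi:\mathcal C\to B^r$$
that sends this section to $0$. Put $i_0=m\tau$ and $j=m-i_0$. Let $\Omega$ be the pull-back under $\Psi$ of a nonzero invariant form in $R_j$. Its restriction to a fiber is a nonzero form $\omega=u\,dx/y^j$ with $u\in P_{d-\kappa}$.

\begin{prop}\label{curve}
Suppose that $\kappa+n_{i_1}>c$ for some $i_1$ prime to $m$ with $0<i_1<i_0$. Then there are a smooth projective curve $D$ with an automorphism $\delta$ of order $m$, an equivariant morphism $\psi:\mathcal C\to D$, and a holomorphic form $\omega_D$ on $D$ with $\Omega=\psi^*\omega_D$.
\end{prop}

\begin{proof}
Put $a'=n_{i_1}$ and $j'=m-i_1$. Define $\Omega'$ and $\omega'=u'dx/y^{j'}$ from $R_{j'}$ in the same way. We work on a very general fiber. By \eqref{RN},
$$uP_\kappa+u'P_{a'}\subset N.$$
Let $\nu$ be the number of common zeros of $u$ and $u'$ on $\P^1$, counted with multiplicity. The relations $uq+u'q'=0$ with $q\in P_\kappa$ and $q'\in P_{a'}$ form a space of dimension $\max(0,\kappa+a'+\nu-d+1)$. So
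$$\min(\kappa+a',\,d-1-\nu)=\dim(uP_\kappa+u'P_{a'})\le c,$$
and the hypothesis gives $\nu\ge d-1-c$.

Let $\xi$ be a tangent vector to $S$ and $\tilde\xi$ a local holomorphic lift of it along the fiber. The expression
$$\eta=\Omega(\tilde\xi)\,\omega'-\Omega'(\tilde\xi)\,\omega$$
does not depend on the lift, so it is a global holomorphic form on the fiber. It is an eigenvector of $\delta$ with eigenvalue $\zeta^{-j-j'}$. Hence $\eta=v\,dx/y^l$, where $l=m-i_0-i_1$ and $v\in P_{n_l}$.

Suppose that $v\ne0$. At every point the exponent of $\eta$ is at least the smaller of the exponents of $\omega$ and $\omega'$. By \eqref{exponent}, $v$ vanishes at the $\nu$ common zeros of $u$ and $u'$, and so $\nu\le n_l-1$. On the other hand,
$$n_l=n-1-\lfloor ni_0/m+ni_1/m\rfloor\le d-\kappa-a' .$$
For $m\nmid n$ this holds because the integral part is at least $\kappa+a'$; for $m\mid n$ the integral part equals $\kappa+a'+2$. It follows that $d-1-c\le d-1-\kappa-a'$, contrary to the hypothesis.

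Thus $\eta=0$ for every $\xi$, which means that $\Omega\wedge\Omega'=0$. The forms $\Omega$ and $\Omega'$ are linearly independent. Being pulled back from an abelian variety, they extend to a smooth projective compactification of $\mathcal C$. By the theorem of Castelnuovo and de Franchis (see \cite{Catanese} for arbitrary dimension), both are pulled back under a morphism $\psi$ with connected fibers onto a smooth projective curve $D$.

The field $\C(D)$ is the algebraic closure of $\C(\Omega'/\Omega)$ in $\C(\mathcal C)$, so it is stable under $\delta$. Finally, $\delta$ has order $m$ on $D$ because it multiplies $\omega_D$ by $\zeta^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part {\rm (iii)}]
If $\varphi(m)=2$, then $B$ is an elliptic curve, and we compose $\Psi$ with a projection to $D=B$.

Let $\varphi(m)>2$ and $m\ne10$. There is an $i_1<i_0$ prime to $m$ with $i_0+i_1\ge m/2$. If $m$ is odd or $4\mid m$, take $i_1=1$. Otherwise $m\ge14$, so at least three positive integers below $m/2$ are prime to $m$; take the second one, which is at least $3$.

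If $m\mid n$, then $\kappa+n_{i_1}\ge n/2-2=(d-2)/2$. If $m\nmid n$, then $\kappa+n_{i_1}>n/2-2$, and so again $\kappa+n_{i_1}\ge(d-2)/2$. In both cases $\kappa+n_{i_1}>c$, and Proposition \ref{curve} applies. The map $\psi$ is nonconstant on the fibers because $\omega\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ade}]
\emph{Step 1: the lower bound.} We have $\kappa=n_{i_0}<n_{m-i_0}=d-\kappa$. So $c<\kappa$ implies $2c<d-2$, and then $r=0$ and $\Hdg\supset\SU(V)$ by Theorem \ref{main}.

\smallskip
\emph{Step 2: the examples.} Let $p(X,Y)=X^2+Y^e$ with $n$ even, or let $p$ be the polynomial of type $E_6$, $E_7$ or $E_8$ with $m\mid n$. Give $X$ and $Y$ the weights $w_1$ and $w_2$ for which $p$ has weight $1$. Then $w_1+w_2=1-\tau$, and $nw_1$ is an integer. Consider the polynomials $f=p(h,g)$ with $\deg h\le nw_1$ and $\deg g\le nw_2$. They depend on
$$nw_1+\lfloor nw_2\rfloor+2=n-\kappa+1$$
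parameters. The general one has degree $n$ and distinct roots, as one sees by taking $g=1$.

For general $h$ and $g$ the polynomials $p_X(h,g)$ and $p_Y(h,g)$ are coprime, and the first has degree $n(1-w_1)>nw_2$. So a relation $p_X(h,g)\dot h+p_Y(h,g)\dot g=0$ forces $\dot g=\dot h=0$. The parametrization is therefore generically finite, and the monic $f$ sweep out an irreducible subvariety of codimension $\kappa$.

If $m$ is even or $p$ is of type $E$, then $mw_1$ and $mw_2$ are integers, and
$$(X,Y)=(h/y^{mw_1},\ g/y^{mw_2})$$
maps $C_f$ to the curve $p=1$. The form $w_1X\,dY-w_2Y\,dX$ pulls back to
$$(w_1hg'-w_2gh')\,dx/y^{m-i_0}.$$
This form is nonzero for general $h$ and $g$. It is holomorphic by \eqref{forms}, because the top terms cancel when $nw_2$ is an integer.

If $m$ is odd and $p=X^2+Y^{2m}$, then $(X,Y)=(h/g^m,\ y/g^2)$ maps $C_f$ onto the curve $X^2+1=Y^m$. The holomorphic form $dY/X$ pulls back to an eigenform with eigenvalue $\zeta$.

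All these target curves are quotients of Fermat curves. So $J^{(f,m)}$ has a nonzero factor of CM type, and $f$ is exceptional. This proves (i) and the last sentence of (ii).

\smallskip
\emph{Step 3: the exponents.} From now on $\varphi(m)>2$, $n>3m$, and $Z$ is exceptional of codimension $c=\kappa$. We have
$$d-2\kappa=n_{m-i_0}-n_{i_0}\ge\lfloor2n/e\rfloor\ge3.$$
So Theorem \ref{main} applies, with $r>0$. Proposition \ref{curve} applies with $i_1=1$. For very general $f\in Z$ we obtain a nonconstant map
$$\phi:\P^1=C_f/\delta\longrightarrow D/\delta\cong\P^1,\qquad \omega=\phi^*\omega_D .$$

Let $\theta_z$ be the exponent of the multivalued form $\omega_D$ at $z\in\P^1$, and put $\Sigma=\{z:\theta_z\ne1\}$. The finite set $\Sigma$ does not depend on $f$. The $\theta_z$ are positive multiples of $1/m$, and
$$\sum_{z\in\Sigma}(1-\theta_z)=2,$$
because $\omega_D^m$ descends to a meromorphic $m$-differential on $\P^1$. If $\phi$ has ramification index $\rho_p$ at $p$, then $\Theta_p=\rho_p\theta_{\phi(p)}$. In particular, the $d+2$ branch points of $C_f\to\P^1$, where $\Theta_p$ is not an integer, lie over $\Sigma$.

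There are only finitely many covers of $\P^1$ with given degree and given critical values. So the critical values of $\phi$ outside $\Sigma$ determine the branch set of $C_f$, up to $\mathrm{PGL}_2$ and finitely many choices. As $f$ runs through $Z$, this branch set has at least $d-1-\kappa$ moduli. Hence $\phi$ has at least $d-1-\kappa$ critical points that do not lie over $\Sigma$. At each of them $\Theta_p\ge2$, so it is a zero of $u$. But $u\in P_{d-\kappa}$ has exactly $d-1-\kappa$ zeros. Therefore $u$ has no zero over $\Sigma$. Since $1-j/m=\tau$, formula \eqref{exponent} shows that for $\phi(p)=z\in\Sigma$,
\begin{equation}\label{minimal}
\begin{aligned}
\rho_p\theta_z&=\tau&&\text{if $p$ is a root of $f$},\\
\rho_p\theta_z&=1&&\text{if $p$ is any other finite point},\\
\rho_p\theta_z&\le1&&\text{if } p=\infty .
\end{aligned}
\end{equation}

So $\theta_z$ is admissible whenever some finite point lies over $z\in\Sigma$. Suppose that $\infty$ is the only point over some $z_0\in\Sigma$. Then $\theta_{z_0}\deg\phi\le1$, whence $\deg\phi\le m$ and $\theta_{z_0}<1$. The other points of $\Sigma$ have $\theta_z\le1/2$, so there are at most three of them. All roots of $f$ lie over these, and so $n\le3m$, which is not the case.

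Thus all $\theta_z$ with $z\in\Sigma$ are admissible, and the image of a root of $f$ gives one of the second kind. By Proposition \ref{triples}, $\Sigma$ consists of three points and the exponents form one of the triples listed there.

\smallskip
\emph{Step 4: the identities.} The finite parts of three distinct fibers of $\phi$ are the divisors of three nonzero polynomials. These satisfy a linear relation with nonzero coefficients, and \eqref{minimal} determines their shape. Since $1/\tau$ is not an integer, every finite point over a vertex with exponent $\tau$ is a root of $f$, and $\phi$ is unramified there. In what follows, constants are absorbed into $g$ and $h$.

In case (a) the three polynomials are $f/k$, $h^2$ and $k^{e/2-1}g^e$. Here $k$ collects the roots of $f$ over the vertex with exponent $1/e$; there are none if $e$ is odd. This gives $(AD)$.

In case (b) they are $f_1$, $f_2$ and $k^{(e-2)/4}g^{e/2}$, where $f=kf_1f_2$ and $k=1$ unless $4\mid e-2$. After rescaling $f_1$ and $f_2$ by inverse constants, their difference is a multiple of the third polynomial. With $h=(f_1+f_2)/2$ we get $f_1f_2=h^2+k^{e/2-1}g^e$, which is $(AD)$ again.

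In case (c), the values $e=12,18,30$ correspond to $m=12,9,15$. The three polynomials are respectively
$$(f,\ h^3,\ g^4),\qquad(f/h,\ g^3,\ h^2),\qquad(f,\ h^3,\ g^5).$$
This gives $(E_6)$, $(E_7)$ and $(E_8)$.

\smallskip
\emph{Step 5: finiteness.} The fiber over a vertex with exponent $\tau$ shows that $\deg\phi\le n+3$. The triple of exponents determines $D$, which is a quotient of a Fermat curve. The polynomials $f$ for which $C_f$ maps equivariantly, with degree at most $n+3$, onto one of these finitely many curves form a constructible set. All its points are exceptional, so it has codimension at least $\kappa$ by Step 1. Hence $Z$ is one of the finitely many irreducible components of its closure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hodge}]
Put $A=J^{(f,m)}$. Say that a complex cohomology class on a power of $A$ is \emph{of CM origin} if it is a linear combination of images, under algebraic correspondences, of classes on abelian varieties of CM type. These classes are stable under exterior products and under algebraic correspondences.

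A Hodge class of CM origin is algebraic. Indeed, by semisimplicity of polarizable Hodge structures it is a sum of images of Hodge classes on CM abelian varieties, and those are algebraic by \cite{OA1}. So it suffices to show that every $\SU(W)$-invariant tensor in $V_\C^{\otimes t}$ is of CM origin.

By the first fundamental theorem for special linear groups, these tensors are generated by three kinds of elements: vectors of $R_\C$, the canonical tensors in $W_i\otimes W_{m-i}$, and the lines $\det W_i$. The first are of CM origin by Theorem \ref{main}(ii). The second are linear combinations of divisor classes on $A\times A$.

For the third kind, consider $L=\bigwedge_E^dV$, a direct summand of $\H^d(A,\Q)$. It has rank one over $E$, and it is a tensor product over $E$ of $d$ Hodge structures of rank one and weight one. So it is also a direct summand of $\H^d(X,\Q)$ for some abelian variety $X$ of CM type. Over a finite \'etale cover of $\PP$ the local system $L$ is constant, and we obtain a flat Hodge class on the product of $X$ with the jacobian of $C_f$.

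By \cite{OA2}, the Hodge conjecture holds for the product of a CM abelian variety with the jacobian of a very general abelian cover of a given type. So this class is algebraic for very general $f\in\PP$, and hence for every $f$ by specialization. Thus $\det V_i$ is of CM origin. Contracting it with $\det R_{m-i}$ by means of the polarization, which is an algebraic operation on abelian varieties, gives $\det W_i$.
\end{proof}

\end{document}
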